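\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm,enumitem,booktabs,hyperref}

\newcommand{\VA}[1]{\mathsf{VA}(#1)}
\newcommand{\VAl}[1]{\mathsf{VA}^\lambda(#1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\bigL}{\mathsf{L}}
\newcommand{\bigR}{\mathsf{R}}
\newcommand{\lil}{\mathsf{l}}
\newcommand{\lir}{\mathsf{r}}
\newcommand{\cc}{\mathtt{c}}
\DeclareMathOperator{\bin}{bin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Silent Transitions in Automata over Arbitrary Graph Monoids}
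\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graph monoids describe storage mechanisms such as pushdowns, blind counters,
partially blind counters, and their combinations. For two subclasses of these
monoids, Zetzsche determined when every valence automaton is equivalent to one
without silent transitions.

We answer this question for all graph monoids. Silent transitions can be removed
if and only if every accepted language has a semilinear Parikh image.
Equivalently, the monoid is built from the trivial and the bicyclic monoid by
free products and direct products with the integers. In these cases, every
accepted language is decidable in polynomial time.
\end{abstract}

\section{Introduction}
A transition of a one-way automaton is \emph{silent} if it reads no input. We
determine, within a standard family of storage mechanisms, exactly which ones
allow every automaton to be replaced by an equivalent automaton without such
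transitions.

The answer has algorithmic consequences. Without silent transitions, a run is no
longer than its input, so that membership becomes a finite search. With them, an
automaton may carry out an arbitrarily long computation between two letters, and
its language may be undecidable.

Three cases are classical. Silent transitions can be removed from pushdown
automata \cite{Greibach1965} and from automata with blind counters
\cite{Greibach1978}. They cannot be removed from automata with partially blind
counters, that is, from Petri nets \cite{Greibach1978,Jantzen1979}.

Zetzsche \cite{Z13} placed these results in a common framework. A \emph{valence
automaton} multiplies elements of a monoid along its run and accepts if the
product is the identity. A finite graph $\Gamma$, with loops allowed, defines a
\emph{graph monoid} $\M\Gamma$, and the three mechanisms above all arise in this
way. Zetzsche characterized the graphs that permit the removal of silent
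transitions within two subclasses. In the first, the looped vertices are pairwise
adjacent and the unlooped ones are pairwise non-adjacent. The second consists of
the complete graphs. Graph monoids have since been classified with respect to
semilinearity \cite{BZ13} and, in part, with respect to decidability of emptiness
\cite{Z21}. For silent transitions, we know of no characterization beyond the two
subclasses. These exclude, for example, all non-abelian graph groups, stacks
whose entries are Petri net markings, and Petri nets with a pushdown.

Our main result is a characterization that holds for every graph: silent
transitions can be removed precisely when all accepted languages are semilinear.
Both directions need new arguments. For the removal, we show how to pass to free
products of arbitrary factors. The difficult case is that of groups, which offer
no proper pop operation. For the converse, it is not enough to find a submonoid
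that needs silent transitions, because the larger storage also helps the
automaton that tries to avoid them. We therefore prove two lower bounds that are
valid for whole families of storages. As an application, we improve the
$\mathsf{NP}$ bound of \cite{Z13} for membership to polynomial time, and extend it
to all graphs that permit the removal.

Section~\ref{sec:notions} contains definitions, and Section~\ref{sec:results}
states the results and outlines the proofs. Sections~\ref{sec:semilinear}
to~\ref{sec:rational} develop the tools, which are combined in
Section~\ref{sec:silent}.

\section{Basic Notions}\label{sec:notions}
The empty word is $\lambda$, and $u^R$ is the reversal of the word $u$. A
\emph{rotation} of a word $uv$ is a word $vu$. Every element of a free product
$M_0*M_1$ of monoids has a unique \emph{normal form} $g_1\cdots g_k$, $k\ge0$,
whose \emph{syllables} $g_j\neq1$ come alternately from the two factors.

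\paragraph{Rational sets}
An \emph{automaton over} a monoid $M$ is a finite directed graph with initial and
final states whose edges are labeled by elements of $M$. The label of a path is
the product of the labels of its edges. The labels of the paths from an initial
to a final state form a \emph{rational} set.

The letter $C$ always denotes a commutative monoid, written additively. The
submonoid generated by $P\subseteq C$ is $P^\oplus$. A set $b+P^\oplus$ with finite
$P$ is \emph{linear}, and a finite union of linear sets is \emph{semilinear}. The
semilinear subsets of $C$ are exactly the rational ones. A language is semilinear
if its Parikh image is.

\paragraph{Valence automata}
A \emph{valence automaton over $M$} is an automaton over $X^*\times M$ for an
alphabet $X$. A path with label $(w,m)$ \emph{reads} $w$ and has \emph{value} $m$.
It is \emph{neutral} if $m=1$. We use the last two terms also for automata over
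$M\times C$. The accepted language consists of the words read by neutral paths
from an initial to a final state. The automaton is \emph{$\lambda$-free} if no edge
reads $\lambda$. In that case we may assume that each edge reads exactly one
letter. As in \cite{Z13}, $\VAl{M}$ is the class of languages of all valence
automata over $M$, and $\VA{M}$ is that of the $\lambda$-free ones.

\paragraph{Transducers}
A \emph{transducer} $B$ over $M$ with output in $C$ has finitely many states and
edges, and a set $D$ of pairs of states. Each edge reads exactly one letter, has
a value in $M$, and carries a semilinear subset of $C$. A path \emph{can output}
every element of the sum of the sets on its edges. It is \emph{accepting} if it
is nonempty and neutral and its first and last state form a pair in $D$. We let
\[ T(B)=\{(w,c)\mid \text{some accepting path reads $w$ and can output $c$}\}. \]
We call $B$ \emph{cyclic} if $D$ consists of all pairs $(s,s)$. We call it
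\emph{normalized} if $D=\{(\iota,f)\}$, where $\iota\ne f$, no edge enters $\iota$,
and no edge leaves $f$. Every transducer has an equivalent normalized one: take
one copy for each pair in $D$ and add new states $\iota$ and $f$ in the usual way.

\paragraph{Graphs}
Graphs $\Gamma=(V,E)$ are finite and undirected, and each vertex is either
\emph{looped} or \emph{unlooped}. Loops are ignored when we speak of neighbors,
cliques, paths, and cycles. The monoid $\M\Gamma$ is generated by
$X_\Gamma=\{a_v,\bar a_v\mid v\in V\}$, subject to the following relations:
$a_v\bar a_v=1$ for all $v$; $\bar a_va_v=1$ for looped $v$; and the generators of
adjacent vertices commute. A looped vertex yields $\Z$. An unlooped vertex yields
the \emph{bicyclic monoid} $\B$, in which $a^i\bar a^j=1$ only if $i=j$, and
$\bar a^ia^j=1$ only if $i=j=0$. Thus $\M\Gamma$ is a group if and only if all
vertices are looped. The \emph{length} $|g|$ of $g\in\M\Gamma$ is the length of a
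shortest word over $X_\Gamma$ that represents $g$.

For $U\subseteq V$, the generators of the vertices in $U$ generate a submonoid
$M_U$. It is the monoid of the subgraph induced by $U$, and erasing all other
generators defines a morphism onto it. An element is \emph{flat} if it lies in
$M_U$ for some clique $U$. A flat element of length at most $t$ can be written as
$\prod_{v\in U}\bar a_v^{k_v}a_v^{l_v}$ with $k_v,l_v\le t$. Hence there are at most
$(t+1)^{2|V|}$ such elements.

A graph is a \emph{transitive forest} if it has no induced path or cycle on four
vertices. By a theorem of Wolk \cite{Wolk1965}, a nonempty transitive forest is
disconnected or has a \emph{universal} vertex, one that is adjacent to all others.
In the first case, $\M\Gamma$ is a free product of two smaller graph monoids. In
the second case, it is the direct product of a smaller graph monoid with $\Z$ or
$\B$. Following \cite{Z21}, we call a graph \emph{PPN-free} if the neighbors of
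each unlooped vertex form a clique.

\section{Results}\label{sec:results}

\paragraph{Storage mechanisms as monoids}
The monoid $\Z$ models a blind counter, which may become negative, and $\B$ models
a partially blind counter, which may not. Both must be zero at the end. A direct
product provides two storages side by side. The monoid $\B*\B$ is a pushdown, and
$M*\B$ is a stack whose entries are storages of type $M$. Table~\ref{tab} lists
some monoids whose graphs lie in neither of the subclasses of \cite{Z13}.

\begin{table}[ht]
\centering
\begin{tabular}{llc}\toprule
Monoid & Storage mechanism & $\mathsf{VA}=\mathsf{VA}^\lambda$\\\midrule
$(\Z*\Z)\times\Z$ & free group and a blind counter & yes\\
$\Z^2*\Z^2$ & free product of pairs of blind counters & yes\\
$(\B\times\Z)*(\B\times\Z)$ & free product of mixed pairs of counters & yes\\
$\B^2*\B$ & stack of pairs of partially blind counters & no\\
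$(\B*\B)\times\B$ & pushdown and a partially blind counter & no\\\bottomrule
\end{tabular}
\caption{Instances of Theorem~\ref{thm:main}.}\label{tab}
\end{table}

\paragraph{Main results}
\begin{definition}
A graph is \emph{tame} if it is a transitive forest in which the neighbors of each
unlooped vertex are looped and pairwise adjacent. Let $\SM$ be the smallest
isomorphism-closed class of monoids that contains the trivial monoid and $\B$,
and that contains $M*N$ and $M\times\Z$ whenever it contains $M$ and $N$.
\end{definition}

\begin{theorem}\label{thm:main}
For every graph $\Gamma$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\VA{\M\Gamma}=\VAl{\M\Gamma}$.
\item Every language in $\VAl{\M\Gamma}$ is semilinear.
\item $\Gamma$ is tame.
\item $\M\Gamma\in\SM$.
\end{enumerate}
\end{theorem}

The equivalence of (2) and (3) is due to Buckheister and Zetzsche \cite{BZ13}, and
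(4) merely describes the structure of tame graphs. What is new is that these
conditions are equivalent to~(1).

The theorem contains both characterizations of \cite{Z13}. A graph in the first
subclass is tame unless it has an induced path on four vertices, and a complete
graph is tame unless it has two unlooped vertices. In the first subclass, (1) is
also equivalent to the decidability of all accepted languages \cite{Z13}. This
does not extend to all graphs, as the languages in $\VAl{\B^2}$ are decidable
\cite{Mayr1984}. We do not determine the border of decidability here.

For transitive forests, the necessity of (3) is witnessed by two fixed languages.
Let $\bin(w)$ be the number with binary representation $w$, and let
\begin{align*}
L_1&=\{w\cc^m\mid w\in\{0,1\}^*,\ m\le\bin(w)\},\\
L_2&=\{uwu^R\cc^m\mid u\in\{\mathtt a,\mathtt b\}^*,\ w\in\{0,1\}^*,\ m\le\bin(w)\}.
\end{align*}
The language $L_1$ goes back to Greibach \cite{Greibach1978} and Jantzen
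\cite{Jantzen1979}. It was shown in \cite{Z13} that $L_1\notin\VA{\B^r\times\Z^s}$.

\begin{theorem}\label{thm:lower}
We have $L_1\in\VAl{\B^2}$ and $L_2\in\VAl{(\B*\B)\times\B}$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $L_1\notin\VA{\M\Gamma}$ for every PPN-free transitive forest $\Gamma$.
\item $L_2\notin\VA{\M\Gamma}$ for every transitive forest $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:poly}
If $\Gamma$ is tame, every language in $\VAl{\M\Gamma}$ is decidable in polynomial
time. In particular, if $\Gamma$ is a transitive forest with all vertices looped,
then membership in any fixed rational subset of the group $\M\Gamma$ is decidable
in polynomial time.
\end{corollary}

The decidability of membership in these rational subsets is due to Lohrey and
Steinberg \cite{LS08}.

\paragraph{Key technical ingredients}
We remove silent transitions by induction on the construction of a monoid in
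$\SM$. From \cite{Z13} we take the idea of carrying semilinear outputs through the
induction, as well as the base case $\B$. Four further ingredients are needed.

First, we strengthen the induction hypothesis for groups. To run several automata
inside a free product, one stores their states as brackets. In a group, a closing
bracket also cancels against a \emph{subsequent} opening bracket. The known
simulation of a pushdown by a free group \cite{Corson2005,Kambites2009} guards
against this with unboundedly many silent steps. We allow the unintended
cancellations and make them harmless. They can only produce neutral closed paths,
so we construct transducers in which \emph{every} neutral closed path is correct.

Second, we maintain this property when adding a blind counter. Operations borrowed
from silent loops are applied either not at all or in large portions. In the
latter case, the counter drifts in one direction and no neutral cycle can form.

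Third, for free products, we show that all but three parts of the computation
between two letters can be moved elsewhere, with each letter receiving only a
bounded amount of work. The rearrangement is related to left-corner parsing
\cite{RL70} and to the two-sided Greibach normal form \cite{Rosenkrantz1967}. Here
it has to remain correct under all cancellations that a group allows.

Fourth, we replace the count of configurations in \cite{Z13}, which fails as soon
as a stack is present. For $L_1$, we show that the order of the stack entries is
essentially irrelevant while a unary suffix is read. For $L_2$, we use an
interchange argument in the style of Ogden, Ross, and Winklmann \cite{ORW85}. The
palindrome forces an interchangeable part of the run to be short, and a short part
cannot store a large portion of $w$.

\section{Semilinear Languages}\label{sec:semilinear}
We begin with the facts on semilinearity that the constructions use.

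\begin{theorem}[Buckheister and Zetzsche \cite{BZ13}]\label{thm:bz}
All languages in $\VAl{\M\Gamma}$ are semilinear if and only if $\Gamma$ is tame.
\end{theorem}

\begin{lemma}\label{lem:semilinear}
If $\Gamma$ is tame and $R\subseteq\M\Gamma\times C$ is rational, then
$\{c\mid(1,c)\in R\}$ is semilinear.
\end{lemma}
\begin{proof}
In an automaton for $R$, drop the $C$-components and let each edge read its own
name. The resulting valence automaton accepts a semilinear language, and the set
in question is a morphic image of its Parikh image.
\end{proof}

For $\nu\in\N^P$, let $|\nu|$ be the sum of its entries.

\begin{lemma}[{\cite[Lemma 4.1]{Z13}}]\label{lem:small}
Let $P$ be finite and $\varphi\colon\N^P\to\Z$ a morphism. Then $\varphi^{-1}(0)$ is
finitely generated. There is a $k\in\N$ such that for each $\mu\in\N^P$, some
$\nu\le\mu$ satisfies $\varphi(\nu)=\varphi(\mu)$ and $|\nu|\le k|\varphi(\mu)|$.
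\end{lemma}

\section{Free Products}\label{sec:free}
Cancellation in a free product is described by non-crossing partitions. A
partition of the positions of a sequence into \emph{classes} is
\emph{non-crossing} if there are no positions $i<j<k<l$ with $i,k$ in one class
and $j,l$ in another. Classes are always read from left to right. We use the
following elementary properties.
\begin{enumerate}[label=(N\arabic*)]
\item The positions strictly between two consecutive members of a class form a
union of classes. So do the positions from the first to the last member of a class.
\item Unless the sequence is empty, some class is an interval. By induction, if the
positions carry monoid elements and each class has product $1$, then each union
of classes has product $1$.
\item A partition stays non-crossing if we insert, delete, or move an interval
that is a union of classes, if we rotate the sequence, if we merge two classes that
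contain adjacent positions, or if we split a class into cyclically consecutive runs
of its members.
\end{enumerate}

\begin{lemma}\label{lem:partition}
Let $m_1\cdots m_n=1$ in $M_0*M_1$, where each $m_j$ has a type $i\in\{0,1\}$ with
$m_j\in M_i$. Then the positions have a non-crossing partition in which each class
has a single type and product $1$.
\end{lemma}
\begin{proof}
If $n>0$, then by uniqueness of normal forms, some maximal interval of one type
has product $1$. Make it a class, delete it, and apply induction.
\end{proof}

The next lemma lets one storage run any number of nested copies of given
transducers, using a bounded number of operations per step.

\begin{lemma}\label{lem:encoding}
Let $M_0,M_1$ be the monoids of nonempty graphs and $M=M_0*M_1$. Consider finitely
many transducers with disjoint state sets, each over $M_0$ or over $M_1$. Suppose
they are all cyclic if $M$ is a group, and all normalized otherwise. Then there is
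a map $\kappa$ from their edges to $M$ with the following property. A sequence
$e_1,\dots,e_n$ of edges satisfies $\kappa(e_1)\cdots\kappa(e_n)=1$ if and only if it
has a non-crossing partition in which each class is an accepting path.
\end{lemma}
\begin{proof}
Let $a,\bar a\in M_0$ and $b,\bar b\in M_1$ be the generators of two vertices. If $M$
is not a group, we may assume by symmetry that $a$ belongs to an unlooped vertex.
Put $\omega_j=a^jba^j$ and $\bar\omega_j=\bar a^j\bar b\bar a^j$, so that
$\omega_j\bar\omega_j=1$. For a state $s$, let $(g_s,\bar g_s)=(b,\bar b)$ if its
transducer is over $M_0$, and $(g_s,\bar g_s)=(1,1)$ if it is over $M_1$.

Call all states \emph{ordinary}, except for the states $\iota$ and $f$ of normalized
transducers. Give the ordinary states $s$ distinct numbers $j(s)\ge1$ and define
\[ \inn(s)=\bar\omega_{j(s)}\bar g_s,\quad \out(s)=g_s\omega_{j(s)},\qquad
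   \inn(\iota)=\omega_1g_\iota,\quad \out(f)=\bar g_f\bar\omega_1. \]
For an edge $e$ from $s$ to $s'$ with value $m$, let $\kappa(e)=\inn(s)\,m\out(s')$.
Ordinary states satisfy $\out(s)\inn(s)=1$. Hence the $\kappa$-product of a nonempty
path from $s$ to $s'$ with value $h$ is $\inn(s)\,h\out(s')$. This equals $1$ for an
accepting path, and (N2) yields the ``if'' direction.

Conversely, suppose $\kappa(e_1)\cdots\kappa(e_n)=1$ with $n>0$. Cut the sequence into
maximal paths. It suffices to show that one of them is accepting, since we can
then make it a class, delete it, and apply induction. Assume that none is.

Consider one of these paths, from $s$ to $s'$ with value $h$. Its $\kappa$-product has
the form
\[ \alpha\beta\,(\alpha\, g\, h\, g'\alpha')\,\beta'\alpha', \]
where $\alpha,\alpha'$ are positive powers of $a$ or $\bar a$, and
$\beta,\beta'\in\{b,\bar b\}$. The elements $g,g'$ lie in $\{b,\bar b\}$ if the
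transducer is over $M_0$, and equal $1$ otherwise. We claim that the normal form of
the parenthesized part is nonempty and begins and ends in $M_0$. This is clear if
$h\ne1$, and also if $h=1$ and $gg'\ne1$. In the remaining case, the part equals
$\alpha\alpha'$. If $M$ is a group, $\alpha\alpha'=1$ forces $s=s'$. If it is not,
$\alpha\alpha'=1$ forces $s=\iota$ and $s'=f$. Either way the path would be accepting,
which proves the claim.

Now let one path end in $s'$ and the next begin in $s$. At the junction, a syllable
$\alpha'$ of $\out(s')$ meets a syllable $\alpha$ of $\inn(s)$. If both states are
ordinary, then $s\ne s'$ by maximality, so $\alpha'\alpha=a^{j(s')}\bar a^{j(s)}\ne1$.
Otherwise $a$ is unlooped, and $\alpha'$ is a power of $\bar a$ or $\alpha$ is a power
of $a$. Again $\alpha'\alpha\ne1$. Thus the whole product has a nonempty normal form,
a contradiction.
\end{proof}

\section{Membership Problems}\label{sec:membership}
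Outside the transitive forests, silent transitions cause undecidability.

\begin{theorem}[Zetzsche]\label{thm:re}
For every $\Gamma$, the languages in $\VA{\M\Gamma}$ are decidable
\cite[Lemma 5.4]{Z13}. If $\Gamma$ is not a transitive forest, then $\VAl{\M\Gamma}$
is the class of recursively enumerable languages \cite[Theorem 3.1]{Z21}.
\end{theorem}

For transitive forests, we show that neutral paths can be parsed so that only
polynomially many values occur. A \emph{parse tree} of a nonempty word over
$X_\Gamma$ is an ordered binary tree whose leaves are the letters of the word, such
that the factor below each node represents a flat element.

\begin{lemma}\label{lem:parse}
If $\Gamma$ is a transitive forest, then every nonempty word over $X_\Gamma$ that
represents $1$ has a parse tree.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. A word with a tree can be inserted
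anywhere into another one: replace a leaf next to the insertion point by a node
whose children are that leaf and the inserted tree.

Suppose $\Gamma$ is disconnected. By Lemma~\ref{lem:partition} and (N2), the given
word is obtained by successive insertions of words that represent $1$ in one of the
two free factors. These have parse trees by induction. Inserting such a word does
not change the element represented by any existing node, and the new node
represents the same element as its leaf.

Suppose $v$ is a universal vertex. Delete all letters $a_v,\bar a_v$. If nothing
remains, any tree will do. Otherwise, parse the rest by induction and insert the
deleted letters one at a time. They commute with all other generators. Hence each
node now represents an element of $M_{U\cup\{v\}}$ for some clique $U$ not containing
$v$, and $U\cup\{v\}$ is a clique.
\end{proof}

To apply this to a $\lambda$-free automaton over $\M\Gamma$, with $\Gamma$ nonempty, we
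write the value of each edge as a nonempty word over $X_\Gamma$ and subdivide the edge
accordingly. The first of the new edges reads the input letter. We call the result
the \emph{subdivided automaton}. There is a constant $K$ such that each of its paths
reading $m$ letters has at most $K(m+1)$ edges.

For groups, the following lemma is known from work on acyclic automata by Frenkel,
Nikolaev, and Ushakov \cite{FNU16} and by Lohrey and Zetzsche \cite{LZ17}.

\begin{lemma}\label{lem:poly}
If $\Gamma$ is a transitive forest, every language in $\VA{\M\Gamma}$ is decidable in
polynomial time.
\end{lemma}
\begin{proof}
Given $w\ne\lambda$, form the product of the subdivided automaton with the positions
of $w$. Its paths have at most $t=K(|w|+1)$ edges. Compute the least set of triples
$(p,g,q)$ that contains the edges, and that contains $(p,gg',q)$ whenever it contains
$(p,g,r)$ and $(r,g',q)$ and $gg'$ is flat of length at most $t$. There are polynomially
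many candidate triples. Equality in $\M\Gamma$ can be tested in polynomial time, by
computing normal forms in the convergent system of \cite[Lemma 5.1]{Z13}. Every
computed triple comes from a path. By Lemma~\ref{lem:parse}, every nonempty neutral
path from $p$ to $q$ yields the triple $(p,1,q)$.
\end{proof}

\section{Rational Sets}\label{sec:rational}
Let $\rho$ assign a rational set $\rho(x)\subseteq M\times C$ to each letter $x$ of an
alphabet $X$. One should think of $\rho(x)$ as everything an automaton can do while
reading $x$. We write
\[ \K(\rho)=\{(x_1\cdots x_n,c)\mid n\ge1,\ (1,c)\in\rho(x_1)\cdots\rho(x_n)\}. \]
In this section, $M=M_0*M_1$. We show that membership in $\K(\rho)$ has certificates
that use at most $17$ symbols for each input letter.

Choose an automaton over $M\times C$ for each $\rho(x)$, with one initial state $i_x$
and one final state $f_x\ne i_x$. We may assume that each edge has a type $i\in\{0,1\}$
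and a value in $M_i$. Let $A$ be the disjoint union of these automata, $Q$ its set of
states, and $Y=Q\times Q$. For $y=(p,q)\in Y$, let $[y]$ be the set of labels of paths
from $p$ to $q$, and put $[y_1\cdots y_k]=[y_1]\cdots[y_k]$. A \emph{chain} from $p$ to
$q$ is a nonempty word $u=(p,q_1)(q_1,q_2)\cdots(q_{k-1},q)$. It satisfies
$[u]\subseteq[(p,q)]$.

An \emph{$i$-path} is a concatenation of edges of type $i$ and neutral paths. Let
$\rho_i(p,q)\subseteq M_i\times C$ be the set of labels of $i$-paths from $p$ to $q$.

\paragraph{Scripts}
Let $\Theta$ consist of the letters $y,\bigL_y,\bigR_y,\lil_y,\lir_y$ for $y\in Y$. The
following words are called \emph{units}:
\[ y,\quad \bigL_y,\quad \bigR_y\quad\text{with \emph{trace} }y,\qquad\qquad
   \lil_y\,y,\quad y\,\lir_y\quad\text{with trace }\lambda. \]
A product $\tau$ of units factors into units in only one way, and its trace $\tr(\tau)$
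is the product of their traces. An \emph{$x$-block} is a product of units that has at
most $17$ letters and whose trace is a chain from $i_x$ to $f_x$. A \emph{fan word} is a
word of one of the forms
\[ \bigL_{q_0,q_k}\,\lil_{q_{k-1},q_k}\cdots\lil_{q_0,q_1}
\qquad\text{or}\qquad
\lir_{q_{k-1},q_k}\cdots\lir_{q_0,q_1}\,\bigR_{q_0,q_k}\qquad(k\ge1). \]

The letter $\bigL_y$ stands for a path whose parts are executed later, each at a place
marked by some $\lil_{y'}$. For example, if $y_1=(p,q)$ and $y_2=(q,r)$ are to cancel
against $z_1$ and $z_2$, we may replace
\[ y_1y_2\cdots z_2\cdots z_1\qquad\text{by}\qquad
\bigL_{p,r}\cdots \lil_{y_2}y_2\,z_2\cdots \lil_{y_1}y_1\,z_1. \]
Symmetrically, $\bigR_y$ stands for a path whose parts have been executed earlier.

\begin{definition}
A \emph{script} is a product $\tau$ of units together with a non-crossing partition of
its positions and an \emph{output} $d\in C$ for each class. Each class must be of one
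of two kinds.
\begin{itemize}
\item A \emph{plain} class spells a word $u\in Y^+$ with $(1,d)\in[u]$.
\item A \emph{fan} has $d=0$ and spells a fan word. If $M$ is a group, it may also spell
a rotation of a fan word.
\end{itemize}
The output of the script is the sum of the outputs of its classes.
\end{definition}

\begin{lemma}\label{lem:sound}
If $\tau$ is a script with output $c$, then $(1,c)\in[\tr(\tau)]$.
\end{lemma}
\begin{proof}
We use induction on the number of letters $\lil_y$ and $\lir_y$. If there are none, then
all classes are plain and $\tr(\tau)=\tau$. For each position, with letter $y$, choose an
element of $[y]$ so that each class with output $d$ has product $(1,d)$. By (N2), the
product over all positions is $(1,c)$.

Now suppose some fan contains a letter $\bigL_{q_0,q_k}$. If $M$ is a group, then
$(1,d)\in[uv]$ is equivalent to $(1,d)\in[vu]$. Rotating $\tau$ at a boundary between
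units therefore affects neither the hypothesis nor the claim. So in all cases we may
assume that this fan spells a fan word. With $y=(q_{k-1},q_k)$, we have
\[ \tau=\tau_1\,\bigL_{q_0,q_k}\,\tau_2\,\lil_y\,y\,\tau_3, \]
where the displayed letters $\bigL$ and $\lil$ are the first two members of the fan.
Each $\tau_j$ is a product of units, and $\tau_2$ is a union of classes by (N1). Let
\[ \tau'=\tau_1\,\bigL_{q_0,q_{k-1}}\,y\,\tau_2\,\tau_3, \]
where the letter $\bigL$ is omitted if $k=1$, and all remaining letters keep their
classes. The partition is non-crossing by (N3). The fan has become shorter or has
disappeared, and every other class spells the same word as before. So $\tau'$ is a
script with output $c$. Its trace is that of $\tau$, with one letter $(q_0,q_k)$ replaced
by a chain from $q_0$ to $q_k$. By induction,
$(1,c)\in[\tr(\tau')]\subseteq[\tr(\tau)]$.

A fan that contains $\bigR_{q_0,q_k}$ is treated symmetrically. With $y=(q_0,q_1)$, we
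pass from $\tau_1\,y\,\lir_y\,\tau_2\,\bigR_{q_0,q_k}\,\tau_3$ to
$\tau_1\,\tau_2\,y\,\bigR_{q_1,q_k}\,\tau_3$, omitting $\bigR$ if $k=1$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $(x_1\cdots x_n,c)\in\K(\rho)$. Then there is a script $\tau_1\cdots\tau_n$ with output
$c$ in which each $\tau_j$ is an $x_j$-block, each fan spells a fan word, and each plain
class, with word $u$ and output $d$, satisfies $|u|=2$ or
$(u,d)\in\K(\rho_0)\cup\K(\rho_1)$.
\end{lemma}
\begin{proof}
Choose paths from $i_{x_j}$ to $f_{x_j}$, for $1\le j\le n$, whose labels have product
$(1,c)$. We call them \emph{segments}. A \emph{diagram} consists of a factorization of
each segment into nonempty paths, called \emph{pieces}, and a non-crossing partition of
the sequence of all pieces. We require that in each class the values have product $1$,
and that each class consists of $0$-paths only, of $1$-paths only, or of exactly two
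pieces. By Lemma~\ref{lem:partition}, there is a diagram whose pieces are single edges.
Fix a diagram with as few pieces as possible.

\emph{Step 1: consequences of minimality.}
\begin{enumerate}[label=(\roman*)]
\item No class has two pieces in one segment. Otherwise, two consecutive members of the
class lie in that segment. The path between them is neutral by (N1) and (N2), so we can
fuse it with these two members into one piece. A class of $i$-paths remains one, and a
class of two pieces becomes a single neutral piece, which is a $0$-path.
\item A piece that forms a class by itself is a whole segment. Otherwise, being neutral,
it could be fused with an adjacent piece of its segment.
\item No two classes of size two lie in the same two segments. Otherwise, they are
$\{u,u'\}$ and $\{v,v'\}$ with $u<v<v'<u'$. By (N1), the pieces from $u$ to $v$ and those
from $v'$ to $u'$ together form a union of classes. We can fuse each of these two runs
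into one piece and let the two new pieces form a class.
\end{enumerate}

\emph{Step 2: the shape of a segment.}
In a class with at least two pieces, call the first piece \emph{opening}, the last
\emph{closing}, and the others \emph{inner}. By (i), the class of an opening or inner
piece continues in a later segment. Likewise, the class of a closing or inner piece has a
member in an earlier segment. Since classes do not cross, no piece of the first kind
precedes one of the second kind within a segment. Hence every segment that is not as in
(ii) has the form
\[ z_1\cdots z_s\;m\;o_1\cdots o_t\qquad(s,t\ge0), \]
where the $z_j$ are closing, the $o_j$ are opening, and $m$ is an inner piece or is absent.
Call $z_1,\dots,z_{s-1}$ and $o_2,\dots,o_t$ \emph{loose}, and all other pieces
\emph{fixed}. Each segment has at most three fixed pieces.

The \emph{anchor} of a loose opening piece is the next member of its class. That of a loose
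closing piece is the previous member. We claim that anchors are fixed. In a class of size
at least three, they are inner pieces. So suppose that $\{o,z\}$ is a class with $o<z$ and
both pieces loose. Then $o$ is immediately preceded in its segment by an opening piece
$o'$, and $z$ is immediately followed in its segment by a closing piece $z'$. The next member
of the class of $o'$ lies after $o$, hence after $z$. The previous member of the class of
$z'$ lies before $z$, hence before $o$. If these two classes were distinct, they would cross.
So $\{o',z'\}$ is a class, which contradicts (iii).

\emph{Step 3: the script.}
Replace each piece by the letter of $Y$ formed by its endpoints. Give each class as its
output the sum of the $C$-components of its pieces. All classes are now plain and satisfy
the condition in the lemma.

For each loose opening piece $o$, with letter $y$, insert $\lil_y\,y$ immediately before its
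anchor. The new $y$ takes the place of $o$ in its class, and $o$ forms a new class with the
new $\lil_y$. The positions between $o$ and its anchor form a union of classes, so the
partition stays non-crossing. Symmetrically, for each loose closing piece, insert
$y\,\lir_y$ immediately after its anchor. The old classes spell the same words as before.
Insertions take place next to fixed pieces only. They therefore separate neither the two
letters of an inserted unit nor two adjacent loose opening or loose closing pieces of a
segment.

In each segment with $t\ge2$, merge the classes of $o_2,\dots,o_t$. Then contract these
adjacent positions to a single letter $\bigL_{p,q}$, where $p$ and $q$ are the endpoints of
the path $o_2\cdots o_t$. The partition stays non-crossing by (N3). Since the merged classes
did not cross, their letters $\lil_y$ appear in the reverse order of $o_2,\dots,o_t$. So the
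new class spells a fan word, and we give it output $0$. In the same way, contract
$z_1,\dots,z_{s-1}$ to a letter $\bigR_{p,q}$ if $s\ge2$.

The result is a script with output $c$. The $j$-th segment has turned into a product of
units whose trace is a chain from $i_{x_j}$ to $f_{x_j}$. It consists of at most two
contracted letters and at most three fixed pieces, each with at most two inserted units.
Its length is thus at most $2+3\cdot5=17$.
\end{proof}

\section{Silent Transitions}\label{sec:silent}
We now prove the results of Section~\ref{sec:results}, starting with the removal of silent
transitions. The following property is our induction hypothesis. Its first part is a
variant of strong $\lambda$-independence from \cite{Z13}. The requirement for groups is new.

\begin{definition}
A monoid $M$ is \emph{stable} if for every commutative monoid $C$ and every assignment
$\rho$ of rational subsets of $M\times C$ to letters, there is a transducer $B$ over $M$ with
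$T(B)=\K(\rho)$, and $B$ can be chosen cyclic if $M$ is a group.
\end{definition}

\begin{lemma}\label{lem:removal}
If $M$ is stable, then $\VA{M}=\VAl{M}$.
\end{lemma}
\begin{proof}
Let $A$ be a valence automaton over $M$ whose edges read at most one letter each. For states
$p,q$ and a letter $x$, let $\rho(p,x,q)$ be the rational set of values of paths from $p$ to
$q$ that read $x$. We take $C$ to be trivial and omit it. A nonempty word $x_1\cdots x_n$ is
accepted if and only if $\K(\rho)$ contains a word $(q_0,x_1,q_1)\cdots(q_{n-1},x_n,q_n)$ with
$q_0$ initial and $q_n$ final. Take a normalized transducer for $\K(\rho)$ and discard the
edges that carry the empty set. Form its product with a finite automaton that checks this
format, and replace each letter $(p,x,q)$ by $x$. This yields a $\lambda$-free automaton for
the nonempty words accepted by $A$. If $A$ accepts $\lambda$, add an isolated state that is
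initial and final.
\end{proof}

\begin{lemma}\label{lem:base}
The trivial monoid and $\B$ are stable.
\end{lemma}
\begin{proof}
For the trivial monoid, use one state with a loop for each letter $x$ that carries the
semilinear set $\rho(x)$. For $\B$, we use \cite[Lemma 7.6]{Z13}. It states that for each
automaton over $X^*\times\B\times C$, the pairs $(w,c)$ with $w\ne\lambda$ and $(w,1,c)$ in its
rational set are produced by a $\lambda$-free automaton over $\B$ whose edges output
semilinear sets. The set $\K(\rho)$ is of this form, and $\B$ is not a group.
\end{proof}

The next proof refines that of \cite[Lemma 7.7]{Z13}, from which we take the guessing of
periods and the use of Lemma~\ref{lem:small}. The phases are added to obtain a cyclic
transducer.

\begin{lemma}\label{lem:z}
If $M$ is stable, then so is $M\times\Z$.
\end{lemma}
\begin{proof}
Let $\rho$ assign rational subsets of $M\times\Z\times C$. Regard $\Z\times C$ as the output
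monoid, with projections $\psi$ onto $\Z$ and $\chi$ onto $C$. Stability of $M$ gives a
transducer $B$ for $\rho$, which is cyclic if $M$ is a group. We need a transducer $B'$ over
$M\times\Z$ with
\[ T(B')=\{(w,c)\mid(w,(0,c))\in T(B)\}, \]
and $B'$ has to be cyclic if $B$ is.

We may assume that each edge $e$ of $B$ carries a linear set $b_e+P_e^\oplus$. Let
$\mathcal P$ be the union of the sets $P_e$, and let $h$ bound all $|\psi(b_e)|$. Let $k$ be the
constant of Lemma~\ref{lem:small} for the morphism $\mu\mapsto\sum_p\mu_p\psi(p)$ on
$\N^{\mathcal P}$. Fix an integer $K>\max(h,kh)$. For $P\subseteq\mathcal P$, the set
$Z_P=\{z\in P^\oplus\mid\psi(z)=0\}$ is linear by the same lemma.

The states of $B'$ are the tuples $(s,P,P',\phi)$, where $s$ is a state of $B$,
$P'\subseteq P\subseteq\mathcal P$, and $\phi\in\{0,1,2\}$ is the \emph{phase}. For each edge $e$
of $B$ from $s$ to $s'$ with value $m$ and $P_e\subseteq P$, the state $(s,P,P',\phi)$ has the
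following outgoing edges. They all read the same letter as $e$ and have the value
$(m,\psi(b_e+d))$, for the element $d$ specified below.
\begin{itemize}
\item \emph{Ordinary edges} lead to $(s',P,P'\cup P_e,\phi')$ with $\phi'\ge\phi$ and carry
$\{\chi(b_e+d)\}$. If $\phi'=0$, then $d=0$. Otherwise $d=Kp$ for some $p\in P$, where $\psi(p)>0$
if $\phi'=1$ and $\psi(p)<0$ if $\phi'=2$.
\item \emph{Reset edges} exist if $P'\cup P_e=P$. They lead to $(s',P,\emptyset,0)$ and carry
$\chi(b_e+d+Z_P)$, where $d=\sum_{p\in P}\beta_pp$ with $0\le\beta_p<K$.
\end{itemize}
If $B$ is cyclic, we make $B'$ cyclic. Otherwise, its endpoint pairs are
$((s,P,\emptyset,0),(s',P,\emptyset,0))$ for all $P$ and all endpoint pairs $(s,s')$ of $B$.

Consider an accepting path of $B'$ with output $c$. The set $P$ is constant along it. The path
projects to an accepting path $e_1\cdots e_n$ of $B$, and $(0,c)=\sum_jb_{e_j}+z$ for some
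$z\in P^\oplus$. Suppose the path contains a reset edge. Consider the part from its beginning to
the first reset or, in the cyclic case, the part from one reset cyclically to the next. This
part shows that $P=\bigcup_jP_{e_j}$, so $e_1\cdots e_n$ can output $(0,c)$. Suppose there is no
reset edge. The phase never decreases and ends where it started, so it is constant. In phase
$1$, every edge adds at least $K-h>0$ to the counter, and in phase $2$, every edge subtracts at
least $K-h$. As the path is neutral, the phase is $0$. Then $z=0$, and again $e_1\cdots e_n$ can
output $(0,c)$.

Conversely, let $e_1\cdots e_n$ be an accepting path of $B$ that can output $(0,c)$. Let
$P=\bigcup_jP_{e_j}$ and write $(0,c)=\sum_jb_{e_j}+\sum_{p\in P}\mu_pp$. Then
$|\sum_p\mu_p\psi(p)|\le nh$. Lemma~\ref{lem:small} gives a $\nu\le\mu$ with
$\sum_p(\mu_p-\nu_p)p\in Z_P$ and $|\nu|\le knh<Kn$. We may assume $\nu_p=0$ whenever $\psi(p)=0$.
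Write $\nu_p=K\alpha_p+\beta_p$ with $0\le\beta_p<K$. Then $\sum_p\alpha_p\le n-1$.

Starting with $P'=\emptyset$ in phase $0$, simulate $e_1,\dots,e_{n-1}$ by ordinary edges. Use
$n-1-\sum_p\alpha_p$ edges with $d=0$, and then $\alpha_p$ edges with $d=Kp$ for each $p$, taking
those with $\psi(p)>0$ first. Simulate $e_n$ by the reset edge with coefficients $\beta_p$, and
choose $\sum_p(\mu_p-\nu_p)p$ from $Z_P$. This path of $B'$ is accepting and outputs $c$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $\Gamma$ be tame and the disjoint union of nonempty graphs with stable monoids $M_0$ and
$M_1$. Then $M=\M\Gamma=M_0*M_1$ is stable.
\end{lemma}
\begin{proof}
Given $\rho$, we use the notation of Section~\ref{sec:rational}. We first construct transducers
$B_0,\dots,B_3$ that check single classes of a script. They will all be cyclic if $M$ is a group.

\emph{Classes within one factor.} By Lemma~\ref{lem:semilinear}, the labels of the neutral paths
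between two given states of $A$ form a rational subset of $\{1\}\times C$. Keep the edges of type
$i$ and insert automata for these sets. This shows that each $\rho_i(y)$ is rational in
$M_i\times C$. By stability, there are transducers $B_i$ over $M_i$ with $T(B_i)=\K(\rho_i)$ for
$i=0,1$.

\emph{Classes of size two.} For all $y,y'\in Y$, the transducer $B_2$ has a separate cycle of two
edges with value $1$. The first reads $y$ and carries $\{d\mid(1,d)\in[yy']\}$, which is semilinear
by Lemma~\ref{lem:semilinear}. The second reads $y'$ and carries $\{0\}$. If $M$ is a group, $B_2$ is
cyclic. Otherwise, accepting paths begin and end at the source of a first edge. Note that
\begin{equation}\label{eq:plain}
(u,d)\in T(B_0)\cup T(B_1)\cup T(B_2)\quad\text{implies}\quad(1,d)\in[u].
\end{equation}

\emph{Fans.} The fan words form a regular language. So there is a finite automaton $F$ with a state
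$o$ such that the paths from $o$ to their first return to $o$ spell exactly the fan words. If $M$ is
not a group, let $B_3$ be $F$ with the endpoint pair $(o,o)$, values $1$, and output sets $\{0\}$.

If $M$ is a group, we define a cyclic transducer $B_3$ over a subgroup $\Z$ of $M_0$, again with output
sets $\{0\}$. Its states are $(s,+)$ and $(s,-)$ for the states $s$ of $F$. An edge of $F$ from $s$ to
$s'\ne o$ gives rise to the edges
\[ (s,+)\xrightarrow{+1}(s',+),\qquad (s,+)\xrightarrow{\ 0\text{ or }+1\ }(s',-),\qquad
   (s,-)\xrightarrow{-1}(s',-). \]
An edge from $s$ to $o$ gives rise to edges with value $0$ from $(s,+)$ and $(s,-)$ to $(o,+)$. All these
edges read the same letter as the edge of $F$. A nonempty closed path that avoids $o$ has a constant
sign and is not neutral. Hence every accepting path spells a rotation of a product of fan words.
Conversely, take a fan word of length $k+1$ and write $k=2j+1+\varepsilon$ with $j\ge0$ and
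$\varepsilon\in\{0,1\}$. It is accepted from $(o,+)$ by using $j$ edges with value $+1$, one change of sign
with value $\varepsilon$, then $j+\varepsilon$ edges with value $-1$, and a final edge to $(o,+)$.

\emph{The transducer for $\rho$.} If $M$ is not a group, normalize $B_0,\dots,B_3$. Let $\kappa$ be the
map of Lemma~\ref{lem:encoding} for these four transducers. The transducer $B$ has a single state and
is cyclic. For each $x\in X$ and each sequence $e_1,\dots,e_k$ of edges of $B_0,\dots,B_3$ whose letters
spell an $x$-block, $B$ has a loop that reads $x$. This loop has the value $\kappa(e_1)\cdots\kappa(e_k)$
and carries the sum of the sets on $e_1,\dots,e_k$. Since $k\le17$, there are finitely many loops.

Let $(x_1\cdots x_n,c)\in\K(\rho)$, and take the script of Lemma~\ref{lem:complete}. Each class is read,
with its output, by an accepting path of one of $B_0,\dots,B_3$. Place the edges of this path at the
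positions of the class. By Lemma~\ref{lem:encoding}, the resulting sequence of edges has
$\kappa$-product $1$. Cutting it into the $n$ blocks gives an accepting path of $B$ that reads
$x_1\cdots x_n$ and can output $c$.

Conversely, let $(x_1\cdots x_n,c)\in T(B)$. The accepting path expands to a sequence of edges with
$\kappa$-product $1$. It spells $\tau=\tau_1\cdots\tau_n$, where $\tau_j$ is an $x_j$-block, and $c$ is a sum
of outputs of these edges. By Lemma~\ref{lem:encoding}, the sequence has a non-crossing partition into
accepting paths of $B_0,\dots,B_3$. The classes from $B_0,B_1,B_2$ are plain by \eqref{eq:plain}. Split each
class from $B_3$ at its visits to $o$, cyclically if $M$ is a group. This produces fans and, by (N3), keeps
the partition non-crossing. Thus $\tau$ is a script with output $c$, and Lemma~\ref{lem:sound} yields
\[ (1,c)\in[\tr(\tau_1)]\cdots[\tr(\tau_n)]\subseteq\rho(x_1)\cdots\rho(x_n). \]
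Hence $T(B)=\K(\rho)$.
\end{proof}

We turn to the lower bounds. A function $f\colon\N\to\N$ is \emph{subexponential} if
$\sum_nf(n)x^n<\infty$ for all $0<x<1$. In the next lemma, an automaton has finitely many states but may
have infinitely many edges. Its edges have labels $(m,c)\in\M\Gamma\times C$, where $m$ is a generator
or $1$. For $g\in\M\Gamma$ and states $p,q$, we define
\[ O(g,p,q)=\{c\mid\text{some path from $p$ to $q$ has a label $(h,c)$ with $gh=1$}\}. \]

\begin{lemma}\label{lem:count}
Let $\Gamma$ be a PPN-free transitive forest and $A$ such an automaton. Then there are finite families
$\F_n$ of subsets of $C$, with $|\F_n|$ subexponential, such that each set $O(g,p,q)$ with $|g|\le n$ is a
union of members of $\F_n$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices, for all $C$ and $A$ at once. An unlooped universal vertex
forces $\Gamma$ to be a clique. Hence $\Gamma$ is a clique, has a looped universal vertex, or is
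disconnected.

If $\Gamma$ is a clique, there are polynomially many $g$ with $|g|\le n$. We let $\F_n$ consist of the sets
$O(g,p,q)$ themselves.

If $\Gamma$ has a looped universal vertex, then $\M\Gamma=N\times\Z$. Regard $A$ as an automaton over $N$ with
outputs in $\Z\times C$, and let $O'$ and $\F'_n$ be the corresponding sets and families. If $g=(g',z)$ has
length at most $n$, then $|g'|\le n$, $|z|\le n$, and $O(g,p,q)=\{c\mid(-z,c)\in O'(g',p,q)\}$. So the sets
$\{c\mid(t,c)\in F\}$ with $F\in\F'_n$ and $|t|\le n$ form a suitable family.

If $\Gamma$ is disconnected, write $\M\Gamma=M_0*M_1$. Let $A_i$ have the states of $A$ and those edges of $A$
whose value is a generator of $M_i$. In addition, $A_i$ has an edge labeled $(1,c)$ from $r$ to $s$ whenever
$A$ has a path with this label from $r$ to $s$. Let $O_i$ and $\F^i_n$ be the sets and families for $A_i$. Let
$g\ne1$ have the normal form $g_1\cdots g_k$ with $g_j\in M_{i_j}$. Reducing a shortest word for $g$ to normal
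form shows that $\sum_j|g_j|\le|g|$. We claim that
\begin{equation}\label{eq:sum}
O(g,p,q)=\bigcup_{p=p_k,\,p_{k-1},\dots,p_0=q}\ \sum_{j=1}^kO_{i_j}(g_j,p_j,p_{j-1}).
\end{equation}
The inclusion ``$\supseteq$'' is immediate. For the converse, take a path whose value $h$ satisfies $gh=1$.
Apply Lemma~\ref{lem:partition} to the sequence consisting of $g_1,\dots,g_k$ and the values of its edges. No
class contains two syllables $g_j$. Otherwise, the syllables between two consecutive ones would have product
$1$, which is impossible in a normal form. Since $g_j\ne1$, the class of $g_j$ contains edges. By the
non-crossing property, the edges in the class of $g_k$ come first, then those in the class of $g_{k-1}$, and so
on. Cut the path after the last edge in the class of $g_j$, for $j=k,\dots,2$. By (N1) and (N2), the part
belonging to $g_j$ consists of the edges in its class and of neutral paths. It therefore gives a path of
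$A_{i_j}$ whose value $h_j$ satisfies $g_jh_j=1$. This proves \eqref{eq:sum}.

Let $\F_n$ consist of the sets $O(1,p,q)$ and of all sums $F_1+\dots+F_k$ with
$F_j\in\F^0_{n_j}\cup\F^1_{n_j}$, $n_j\ge1$, and $\sum_jn_j\le n$. Sums distribute over unions, so by
\eqref{eq:sum} this family has the required covering property. As $C$ is commutative, a sum depends only on
the multiset of the pairs $(n_j,F_j)$. Let $f(m)=|\F^0_m|+|\F^1_m|$. For each $0<x<1$, the number of these
multisets is at most
\[ x^{-n}\prod_{m\ge1}(1-x^m)^{-f(m)}. \]
The product converges because $f$ is subexponential. Hence $|\F_n|=O(x^{-n})$ for every $0<x<1$, and so
$|\F_n|$ is subexponential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
To accept $L_1$, use two partially blind counters $x$ and $y$. Before each digit, silently move any number of
units from $x$ to $y$. Then repeatedly subtract $1$ from $y$ and add $2$ to $x$. Reading a digit adds it to $x$.
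After reading $w$, we have $x+y\le\bin(w)$, and the values $x=\bin(w)$, $y=0$ can be reached. Finally, decrement
$x$ once for each $\cc$, and any number of times silently. To accept $L_2$, first push $u$ onto the stack. Keep
$y$ as a block of a third stack symbol above $u$, and pop $u$ while reading $u^R$. Three stack symbols can be
encoded by two.

For (a) and (b), we may assume that $\Gamma$ is nonempty.

(a) Suppose a $\lambda$-free automaton over $\M\Gamma$ accepts $L_1$, and that its edges have values of length at
most $K$. Let $A$ consist of its edges that read $\cc$, subdivided into generators, with each $\cc$ producing the
output $1\in\N$. Let $\F_n$ be given by Lemma~\ref{lem:count}. For $w\in\{0,1\}^n$, take an accepting path for
$w\cc^{\bin(w)}$. Suppose that it reaches the state $p$ with value $g$ after reading $w$, and that it ends in $q$.
Then $|g|\le Kn$, and $O(g,p,q)$ contains $\bin(w)$ but no larger number. Hence some member of $\F_{Kn}$ has the
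maximum $\bin(w)$. It follows that $|\F_{Kn}|\ge2^n$ for all $n$, a contradiction.

(b) Suppose a $\lambda$-free automaton over $\M\Gamma$ accepts $L_2$, and pass to the subdivided automaton. The
\emph{signature} of a path consists of its endpoints and its value. Within an accepting path, any subpath can be
replaced by a path with the same signature. Paths that have a flat value and read at most $m$ letters have only
polynomially many signatures in $m$. In particular, there is a $\gamma\in\N$ such that for all $n\ge1$, those that
read at most $2^{n+1}$ letters have at most $2^{\gamma n}$ signatures.

Put $\delta=\gamma+3$, and let $n$ be large. For $u\in\{\mathtt a,\mathtt b\}^{\delta n}$ and $w\in\{0,1\}^n$, the word
\[ W(u,w)=uwu^R\cc^{\bin(w)} \]
belongs to $L_2$ and has length at most $2^{n+1}$. Fix an accepting path for it and, by Lemma~\ref{lem:parse}, a parse
tree of the sequence of generators on this path. Descend from the root, always moving to a child that reads at least
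half of the digits read by its parent. Stop at the first node that reads at most $n/2$ digits. This gives a subpath
$\pi(u,w)$ with a flat value that reads more than $n/4$ and at most $n/2$ digits. Since it does not read all digits,
it cannot meet both the block $u$ and the block $u^R$. Call it \emph{long} if it reads one of these two blocks
completely, and \emph{short} otherwise.

Fix $w$. Suppose that for some $u\ne u'$, the subpaths $\pi(u,w)$ and $\pi(u',w)$ are long on the same side and have
the same signature. Replacing the first by the second gives an accepted word of the form $u'vu^R\cc^m$ or
$uvu'^R\cc^m$, with $v\in\{0,1\}^+$. No such word is in $L_2$. So for each $w$, the subpath $\pi(u,w)$ is long for at
most $2\cdot2^{\gamma n}$ words $u$. Since $2^n\cdot2\cdot2^{\gamma n}<2^{\delta n}$, there is a $u$ such that $\pi(u,w)$ is
short for all $w$. Fix this $u$.

A short subpath reads a factor of $uwu^R$, and this word has length $(2\delta+1)n$. Group the $2^n$ words $w$ according
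to the signature of $\pi(u,w)$ and the interval of input positions that it reads. The number of groups is polynomial
in $n$. Let $w=w_1w_2w_3$ and $w'=w_1'w_2'w_3'$ be in the same group, where $w_2$ and $w_2'$ are the digits read by the
two subpaths. If $\bin(w_2')<\bin(w_2)$, then replacing $\pi(u,w)$ by $\pi(u,w')$ shows that
\[ u\,w_1w_2'w_3\,u^R\cc^{\bin(w)} \]
is accepted, although $\bin(w_1w_2'w_3)<\bin(w)$. By symmetry, $w_2=w_2'$. All words in a group thus agree in more than
$n/4$ fixed positions, so each group has at most $2^{3n/4}$ members. For large $n$, polynomially many such groups
cannot contain all $2^n$ words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (2) and (3) are equivalent by Theorem~\ref{thm:bz}.

(3)$\Rightarrow$(4). Induced subgraphs of tame graphs are tame, so we can use induction. Graphs with at most one vertex
give the trivial monoid, $\B$, or $\Z$. A disconnected graph gives a free product. A connected tame graph with at least
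two vertices has a universal vertex. If that vertex is unlooped, then all other vertices are looped and universal.
So there is always a looped universal vertex, and it splits off a direct factor $\Z$.

(4)$\Rightarrow$(1). Tameness is preserved by disjoint unions and by adding a looped universal vertex. Hence every
monoid in $\SM$ is the monoid of a tame graph. By induction on its construction, it is stable, using
Lemmas~\ref{lem:base}, \ref{lem:z}, and~\ref{lem:free}. Now apply Lemma~\ref{lem:removal}.

(1)$\Rightarrow$(3). Suppose $\Gamma$ is not tame. If it is not a transitive forest, then (1) fails by
Theorem~\ref{thm:re}. So let $\Gamma$ be a transitive forest.

If $\Gamma$ is not PPN-free, it contains an induced path $\Delta$ on three vertices whose middle vertex is unlooped.
By \cite[Proposition 3.2]{Z21}, every such $\Delta$ satisfies $\VAl{\M\Delta}=\VAl{(\B*\B)\times\B}$. Theorem~\ref{thm:lower}
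then gives $L_2\in\VAl{\M\Gamma}\setminus\VA{\M\Gamma}$.

If $\Gamma$ is PPN-free, then, not being tame, it has two adjacent unlooped vertices. So $\B^2$ is a submonoid of
$\M\Gamma$, and Theorem~\ref{thm:lower} gives $L_1\in\VAl{\M\Gamma}\setminus\VA{\M\Gamma}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
The first statement follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:poly}. A transitive forest with all vertices
looped is tame. For a rational subset $R$ of its group, consider a valence automaton that reads a word over $X_\Gamma$,
multiplies by its letters, and then silently multiplies by an element of the rational set $R^{-1}$. It accepts exactly
the words that represent elements of $R$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BZ13} P.~Buckheister and G.~Zetzsche. Semilinearity and context-freeness of languages accepted by valence
automata. In \emph{Proc.\ MFCS 2013}. Full version: arXiv:1306.3260.
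\bibitem{Corson2005} J.~M. Corson. Extended finite automata and word problems. \emph{Internat.\ J.\ Algebra Comput.}
15, 2005.
\bibitem{FNU16} E.~Frenkel, A.~Nikolaev, and A.~Ushakov. Knapsack problems in products of groups.
\emph{J.\ Symbolic Comput.} 74, 2016.
\bibitem{Greibach1965} S.~A. Greibach. A new normal-form theorem for context-free phrase structure grammars.
\emph{J.\ ACM} 12, 1965.
\bibitem{Greibach1978} S.~A. Greibach. Remarks on blind and partially blind one-way multicounter machines.
\emph{Theoret.\ Comput.\ Sci.} 7, 1978.
\bibitem{Jantzen1979} M.~Jantzen. On the hierarchy of Petri net languages. \emph{RAIRO Inform.\ Th\'eor.} 13, 1979.
\bibitem{Kambites2009} M.~Kambites. Formal languages and groups as memory. \emph{Comm.\ Algebra} 37, 2009.
\bibitem{LS08} M.~Lohrey and B.~Steinberg. The submonoid and rational subset membership problems for graph groups.
\emph{J.\ Algebra} 320, 2008.
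\bibitem{LZ17} M.~Lohrey and G.~Zetzsche. The complexity of knapsack in graph groups. In \emph{Proc.\ STACS 2017}.
Full version: arXiv:1610.00373.
\bibitem{Mayr1984} E.~W. Mayr. An algorithm for the general Petri net reachability problem. \emph{SIAM J.\ Comput.}
13, 1984.
\bibitem{ORW85} W.~Ogden, R.~J. Ross, and K.~Winklmann. An ``interchange lemma'' for context-free languages.
\emph{SIAM J.\ Comput.} 14, 1985.
\bibitem{Rosenkrantz1967} D.~J. Rosenkrantz. Matrix equations and normal forms for context-free grammars.
\emph{J.\ ACM} 14, 1967.
\bibitem{RL70} D.~J. Rosenkrantz and P.~M. Lewis. Deterministic left corner parsing. In \emph{Proc.\ 11th Symposium
on Switching and Automata Theory}, 1970.
\bibitem{Wolk1965} E.~S. Wolk. A note on ``The comparability graph of a tree''. \emph{Proc.\ Amer.\ Math.\ Soc.} 16, 1965.
\bibitem{Z13} G.~Zetzsche. Silent transitions in automata with storage. In \emph{Proc.\ ICALP 2013}. Statement numbers
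refer to the full version on arXiv, February 2013.
\bibitem{Z21} G.~Zetzsche. The emptiness problem for valence automata over graph monoids. \emph{Inform.\ and Comput.}
277, 2021. Statement numbers refer to arXiv:1710.07528.
\end{thebibliography}
\end{document}
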